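\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\setcitestyle{square}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Admissible merging of e-values:\\ Conditional validity and independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
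  Weighted averaging is the only admissible way of merging arbitrarily dependent e-values.
  We extend this result to every assumption saying that some e-values remain valid given some others:
  the admissible merging functions are those obtained by betting.
  For independent e-values, where the problem has been open, the answer is the opposite.
  Every merging function coincides almost everywhere with an admissible one.
  If merging functions are required to be increasing,
  then on the region where all inputs exceed 1 the admissible ones approximate
  every upper semicontinuous increasing function lying between 1 and the product.
  In merging $K$ independent e-values,
  the worst-case loss from using only betting is a factor of exact order $2^K/K$.
\end{abstract}

\section{Introduction}

Several e-values for the same null hypothesis are pooled by a merging function,
whose output is again an e-value.
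The basic problem is to find the admissible merging functions, those that cannot be improved.
When nothing is known about the dependence between the inputs, this problem is solved.
\citet[Theorem~3.2]{VW21} showed that the admissible symmetric merging functions
are the mixtures of the arithmetic mean and the constant 1.
\citet{Wang25} removed the assumption of symmetry and \citet{Clerico25} that of monotonicity;
the answer is then the weighted averages of the inputs and 1.
For sequential e-values the admissible merging functions are the final values of test martingales \citep{VW24}.
The same paper leaves the case of independent e-values as an open problem.

In the solved cases, an admissible merging function is the capital of a gambler
who bets on each e-value using only information given which that e-value is still valid.
An independent e-value is valid given all the others.
It is therefore natural to expect that independent e-values should be merged
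by betting on each of them after looking at the rest.

This paper determines how far the betting description goes.
After the definitions in Section~\ref{sec:def},
we show in Section~\ref{sec:cond} that it holds under every assumption of conditional validity
(Theorem~\ref{thm:cond}).
This contains the three results on arbitrary dependence,
and it covers the co-valid e-values of \citet{Ming26}.
In Section~\ref{sec:ind} we show that under independence the description fails,
and that admissibility is almost no restriction at all.
Up to null sets, the admissible merging functions are all the merging functions (Theorem~\ref{thm:borel}).
Monotonicity does not restore the picture:
where all inputs exceed 1, the closure of the admissible class
contains every upper semicontinuous increasing function between 1 and the product, and nothing else
(Theorem~\ref{thm:inc} and Corollary~\ref{cor:closure}).
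Section~\ref{sec:gap} finds the order of the gap between independence and co-validity
(Theorem~\ref{thm:gap}),
and Section~\ref{sec:conclusion} lists what remains open.

Appendix~\ref{app:lit} relates the results to earlier work, including Bell inequalities.
Appendix~\ref{app:inc} proves Theorem~\ref{thm:inc},
and Appendix~\ref{app:upper} proves the upper bound in Theorem~\ref{thm:gap}.

\section{Definitions and notation}
\label{sec:def}

Fix $K\ge2$ and set $[K]:=\{1,\dots,K\}$.
An \emph{e-variable} is a nonnegative random variable with mean at most 1.
As usual, we consider finite e-variables and a single atomless probability measure
\citep[Appendices C and D]{VW21}.
A \emph{merging function} for a class of vectors $\bE=(E_1,\dots,E_K)$ of e-variables
is a Borel function $F:[0,\infty)^K\to[0,\infty)$ with $\E[F(\bE)]\le1$ for all $\bE$ in the class.
For the class of vectors with independent components we speak of \emph{ie-merging functions}.

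A function $G$ \emph{dominates} $F$ if $G\ge F$ everywhere.
A merging function is \emph{admissible} if no other merging function for the same class dominates it.
These are the definitions of \citet{VW24}.
\citet{VW21} also require merging functions to be increasing (in the non-strict sense).
To cover their setting, we call an increasing ie-merging function \emph{admissible among increasing functions}
if no other increasing ie-merging function dominates it.

In proofs we move the origin to $(1,\dots,1)$.
We put $x_k:=e_k-1$ and $X_k:=E_k-1$,
and regard all functions and distributions as defined on $[-1,\infty)^K$.
We write $x^+:=\max(x,0)$, $x^-:=\max(-x,0)$, $v(\bx):=|x_1\cdots x_K|$,
and $\pi\bx:=(x_{\pi(1)},\dots,x_{\pi(K)})$ for a permutation $\pi$.
Let $\xi_y$ be the distribution with mass $1/(1+y^+)$ at $y$ and the remaining mass at $-1$.
Its mean is at most 0.
Integrating with respect to $\xi_{x_1}\otimes\dots\otimes\xi_{x_K}$,
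as in \citet[Proposition~4.2]{VW21},
we see that every ie-merging function satisfies
\begin{equation}\label{eq:bound}
  F(\bx)\le\Pi(\bx):=\prod_{k=1}^K(1+x_k^+).
\end{equation}

A \emph{side} is either $\{0\}$ or a set $\{a,b\}$ with $-1\le a<0<b$.
Each side carries a unique distribution with mean 0.
A \emph{box} $C$ is a product of $K$ sides, and $\mu_C$ is the product of their distributions.
Every point of $[-1,\infty)^K$ is an atom of some $\mu_C$.
A box is \emph{proper} if none of its sides is $\{0\}$.
For a proper box $C=\prod_k\{a_k,b_k\}$ and $\bx\in C$ we have
\[
  \mu_C(\{\bx\})=\frac{\omega_C}{v(\bx)},
  \qquad\text{where}\quad
  \omega_C:=\prod_{k=1}^K\frac{|a_k|b_k}{|a_k|+b_k}\le1.
\]
The \emph{slack} of $F$ on a proper box $C$ is
\begin{equation}\label{eq:slack}
  \sigma_F(C):=\frac{1-\int F\d\mu_C}{\omega_C}=\sum_{\bx\in C}\frac{1-F(\bx)}{v(\bx)}.
\end{equation}

\section{Merging conditionally valid e-values}
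\label{sec:cond}

Let $\SSS$ be a set of pairs $(k,S)$ with $k\in[K]$ and $S\subseteq[K]\setminus\{k\}$,
in which every $k$ occurs at least once.
A vector $\bE$ of e-variables is \emph{$\SSS$-valid} if
\[
  \E[E_k\mid\bE_S]\le1\quad\text{for all }(k,S)\in\SSS,
\]
where $\bE_S:=(E_j)_{j\in S}$.
Merging functions for this class are \emph{$\SSS$-merging functions}.
An \emph{$\SSS$-betting function} is a nonnegative function of the form
\[
  B(\be)=1+\sum_{(k,S)\in\SSS}h_{k,S}(\be_S)(e_k-1),
\]
where the \emph{bets} $h_{k,S}$ take values in $[0,\infty)$.
We do not require the bets to be measurable.
Clearly $\E[B(\bE)]\le1$ if $\bE$ is $\SSS$-valid and takes finitely many values,
and $\int B\d\mu_C=1$ for every box $C$.

\begin{theorem}\label{thm:cond}
  The following statements hold for every $\SSS$.
  \begin{enumerate}[(i)]
  \item Every $\SSS$-merging function is dominated by an $\SSS$-betting function.
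  \item An $\SSS$-merging function is admissible if and only if it is an $\SSS$-betting function.
  \item A nonnegative Borel function $F$ dominated by an $\SSS$-betting function is an $\SSS$-merging function
    if $F$ is increasing or the bets are Borel.
  \end{enumerate}
\end{theorem}

If all the sets $S$ are empty, the bets are constants with sum at most 1.
This gives the theorems of \citet{Wang25} and \citet{Clerico25},
and averaging over permutations gives Theorem~3.2 of \citet{VW21}.
The pairs $(k,\{1,\dots,k-1\})$ describe sequential e-variables.
The pairs $(k,[K]\setminus\{k\})$ describe \emph{co-valid} e-variables;
in this case we speak of \emph{leave-one-out betting functions}.

\begin{proof}
  (i)
  Let $F$ be an $\SSS$-merging function, and let $D\subseteq[-1,\infty)$ be a finite set containing $-1$.
  Maximizing $\int F\d P$ over $\SSS$-valid distributions $P$ on $D^K$
  is a feasible linear program with value at most 1.
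  Its constraints are $\sum_{\bx:\bx_S=\by}x_kP(\{\bx\})\le0$ for $(k,S)\in\SSS$ and $\by\in D^S$.
  By duality there are nonnegative bets for which $F\le B$ on $D^K$.

  These bets are bounded independently of $D$.
  Fix $(k,S)\in\SSS$ and $\by\in D^S$.
  Take independent $X_j$ with distribution $\xi_{y_j}$ for $j\in S$, and $X_j:=-1$ for $j\notin S$.
  Then $0\le\E[B(\bX)]\le1-\E[h_{k,S}(\bX_S)]$, and so
  \[
    h_{k,S}(\by)\le\prod_{j\in S}(1+y_j^+).
  \]
  The families of bets on the whole space that obey these bounds form a compact set in the product topology.
  Those for which $F\le B$ on $D^K$ form a nonempty closed subset, which decreases as $D$ grows.
  Any point in the intersection of these subsets proves (i).

  (ii)
  Suppose $F$ is a betting function and $G\ge F$ is a merging function.
  Then $\int(G-F)\d\mu_C\le0$ for every box $C$, and so $G=F$.

  Conversely, let $F$ be admissible, $C$ be a box, and $\epsilon>0$.
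  For each $\bx\in C$ the function $F+\epsilon1_{\{\bx\}}$ is not a merging function.
  Hence there is an $\SSS$-valid distribution $P_{\bx}$ with
  $0\le\int(1-F)\d P_{\bx}<\epsilon P_{\bx}(\{\bx\})$.
  The measure
  \[
    R:=\sum_{\bx\in C}\frac{\mu_C(\{\bx\})}{P_{\bx}(\{\bx\})}P_{\bx}
  \]
  satisfies $R\ge\mu_C$ and $\int(1-F)\d R<\epsilon$.
  A distribution $P$ is $\SSS$-valid when $\int\phi(\bx_S)x_k\d P\le0$
  for all $(k,S)\in\SSS$ and all bounded Borel $\phi\ge0$.
  These inequalities hold for $R$, and they hold with equality for $\mu_C$.
  So $R-\mu_C$ is a nonnegative multiple of an $\SSS$-valid distribution, and
  \[
    0\le\int(1-F)\d\mu_C\le\int(1-F)\d R<\epsilon.
  \]
  Thus $\int F\d\mu_C=1$ for every box.
  The betting function $B\ge F$ given by (i) has the same property, so $F=B$.

  (iii)
  Let $F\le B$ and let $\bE$ be $\SSS$-valid.
  First suppose $F$ is increasing.
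  Take events $A_1,\dots,A_K$ of probability $1/(1+\epsilon)$, independent of each other and of $\bE$,
  and set $E'_k:=\epsilon\lceil E_k/\epsilon\rceil1_{\{E_k\le n\}}1_{A_k}$.
  The vector $\bE'$ is $\SSS$-valid and takes finitely many values.
  Therefore
  \[
    (1+\epsilon)^{-K}\E\bigl[F(\bE)1_{\{\max_kE_k\le n\}}\bigr]\le\E[F(\bE')]\le\E[B(\bE')]\le1.
  \]
  Now let $n\to\infty$ and $\epsilon\to0$.

  Next suppose the bets are Borel.
  If $h_{k,S}(\bX_S)$ is integrable, then $h_{k,S}(\bX_S)X_k$ is integrable with mean at most 0.
  So it suffices to show that all $h_{k,S}(\bX_S)$ are integrable.
  We use induction on the size of the set $J$ of indices $k$ for which $X_k$ is not almost surely $-1$.
  If $k\in J$, replacing $X_k$ by $-1$ preserves $\SSS$-validity, does not change $\bX_S$, and reduces $J$.
  Hence $h_{k,S}(\bX_S)$ is integrable.
  For the other indices, $B\ge0$ gives
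  \[
    \sum_{(k,S):k\notin J}h_{k,S}(\bX_S)\le1+\sum_{(k,S):k\in J}h_{k,S}(\bX_S)X_k,
  \]
  and the right-hand side is integrable.
  This also covers the case $J=\emptyset$.
\end{proof}

\section{Merging independent e-values}
\label{sec:ind}

The proof of Theorem~\ref{thm:cond}(ii) subtracts one valid measure from another.
Mixtures of product measures are not closed under such subtraction,
and we will see that the conclusion fails for them.
We start from an elementary criterion.
Its first part is a variant of \citet[Proposition~1]{VW24}.

\begin{lemma}\label{lem:box}
  \begin{enumerate}[(i)]
  \item A nonnegative Borel function $F$ is an ie-merging function
    if and only if $\int F\d\mu_C\le1$ for all boxes $C$.
  \item Say that an ie-merging function $F$ is \emph{tight} at $\bx$ if
    \[
      \inf_{C\ni\bx}\frac{1-\int F\d\mu_C}{\mu_C(\{\bx\})}=0.
    \]
    In this case every ie-merging function dominating $F$ agrees with it at $\bx$.
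    The function $F$ is admissible if and only if it is tight at every point.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Only the ``if'' part of (i) needs proof.
  Let $f:[-1,\infty)\to[0,\infty]$ have mean at most 1 on every side.
  Then $f$ is finite, $f(0)\le1$, and $(f(b)-1)/b\le(1-f(a))/|a|$ whenever $a<0<b$.
  Hence $f(x)\le1+hx$ for all $x$, where $h:=\sup_{b>0}(f(b)-1)/b$.
  Since $f\ge0$, letting $b\to\infty$ shows that $h\ge0$.
  So $f$, if Borel, has mean at most 1 under every distribution with mean at most 0.
  By Tonelli's theorem we can use this to replace the $K$ factors of $\mu_C$, one at a time,
  by arbitrary distributions with mean at most 0.

  By (i), the infimum in (ii) is the largest $\epsilon\ge0$
  for which $F+\epsilon1_{\{\bx\}}$ is an ie-merging function.
  This proves (ii).
\end{proof}

\subsection*{Borel merging functions}

The next theorem says that the criterion of tightness puts no constraint on a merging function
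outside an arbitrarily thin set.

\begin{theorem}\label{thm:borel}
  Let $N\subseteq[0,\infty)$ be a Borel set that contains $1$
  and has uncountable intersections with $(1-\epsilon,1)$ and $(1,1+\epsilon)$ for every $\epsilon>0$.
  Every ie-merging function $F$ coincides on $([0,\infty)\setminus N)^K$ with an admissible ie-merging function.
  The latter can be chosen symmetric if $F$ is symmetric.
\end{theorem}

We can take $N=(1-\delta,1+\delta)$ for any $\delta>0$.
We can also take a Lebesgue null set, made of $1$ and copies of the Cantor set accumulating at $1$.
This describes the admissible class up to null sets.

\begin{corollary}
  A function is Lebesgue almost everywhere equal to an admissible ie-merging function
  if and only if it is almost everywhere equal to an ie-merging function.
  In particular, some admissible symmetric ie-merging function vanishes almost everywhere.
\end{corollary}

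The idea of the proof is to use the points of $N$ as codes.
To each point $\bz$ we attach a box whose opposite corner encodes $\bz$.
We remove the slack on this box and protect all other boxes by penalties.
The penalties are affordable because the codes are close to the origin.

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
  Let $\Gamma$ be the group of all permutations of $[K]$ if $F$ is symmetric, and the trivial group otherwise.
  After moving the origin and shrinking $N$, we have $0\in N\subseteq(-1/2,1/2)$.
  On each side of 0, infinitely many of the intervals between consecutive points $\pm2^{-m}$ meet $N$ in an uncountable set.
  So we can split $N\setminus\{0\}$ into Borel sets $N_1,N_2,\dots$,
  each uncountable in every one-sided neighbourhood of 0.
  Put $Z_0:=[-1,\infty)\setminus N$ and $Z_n:=Z_{n-1}\cup N_n$.

  Call a function on $Z_n^K$ \emph{good} if it is Borel, nonnegative, and $\Gamma$-invariant,
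  and has nonnegative slack on every box contained in $Z_n^K$.
  The restriction of $F$ to $Z_0^K$ is good.
  We will prove the following claim:
  every good function on $Z_{n-1}^K$ has a good extension to $Z_n^K$
  for which each point of $Z_{n-1}^K$ lies in a box with zero slack.

  The claim implies the theorem.
  Apply it for $n=1,2,\dots$, and give the resulting function the value 1 at all points with a zero coordinate.
  Each proper box lies in some $Z_n^K$, and the function equals 1 on every other box.
  By Lemma~\ref{lem:box} it is an ie-merging function that is tight everywhere.

  To prove the claim, let $F$ be good on $Z^K$, where $Z:=Z_{n-1}$, and put $H:=(1-F)/v$.
  Define $p(x):=x$ for $x\in Z$ and $p(x):=\sgn x$ for $x\in N_n$.
  Note that $\pm1\in Z$.
  Acting on each coordinate, $p$ maps boxes in $Z_n^K$ onto boxes in $Z^K$.
  For $\bz\in Z^K$ let
  \[
    s(\bz):=\sigma_F\Bigl(\prod_k\{z_k,-\sgn z_k\}\Bigr)\in[0,\infty).
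  \]
  Choose Borel injections $\theta_+$ and $\theta_-$ of $Z^K\times[K]$
  into the positive and negative parts of $N_n$, respectively, such that
  \begin{equation}\label{eq:small}
    |\theta_\pm(\bz,k)|\,s(\bz)\le\frac1{2K}.
  \end{equation}
  To do so, split the domain according to the integer part of $s$,
  and map the pieces into disjoint uncountable Borel sets close enough to 0.
  This is possible by the Borel isomorphism theorem,
  and the injections have Borel ranges and Borel inverses \citep[Section~15]{Kechris95}.
  Let $z'_k$ be whichever of $\theta_\pm(\bz,k)$ has the sign opposite to $z_k$.
  The number $z'_k$ determines both $\bz$ and $k$.
  Define the box $C_{\bz}:=\prod_k\{z_k,z'_k\}$ and the functions
  \begin{align*}
    \Delta_{\bz}(\bx)&:=-1_{\{\bx=\bz'\}}
      +\sum_{k=1}^K\bigl(1_{\{x_k<0\}}-1_{\{x_k=z_k\}}\bigr)\prod_{j\ne k}1_{\{x_j=z'_j\}},\\
    H'(\bx)&:=H(p(\bx))+\sum_{\bz\in Z^K}\sum_{\pi\in\Gamma}s(\bz)\Delta_{\bz}(\pi\bx),
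  \end{align*}
  and $F':=1-vH'$ on $Z_n^K$.
  As $K\ge2$, a term with index $\bz$ vanishes unless some coordinate of $\bx$ is a code of $\bz$.
  Hence only finitely many terms are nonzero at each $\bx$,
  and $F'$ is a Borel $\Gamma$-invariant extension of $F$.

  Let us compute slacks.
  For a box $C$ with sides $C_1,\dots,C_K$, set $m_j:=1_{\{z'_j\in C_j\}}$ and $o_j:=1_{\{z_j\in C_j\}}$.
  Each side has exactly one negative point, so
  \begin{equation}\label{eq:gadget}
    \sum_{\bx\in C}\Delta_{\bz}(\bx)=-\prod_jm_j+\sum_k(1-o_k)\prod_{j\ne k}m_j.
  \end{equation}
  This is $-1$ for $C=C_{\bz}$ and nonnegative for all other $C$.
  Thus $\sigma_{F'}(C)\ge\sigma_F(p(C))\ge0$ unless $C$ is the image of some $C_{\bz}$ under $\Gamma$.
  On $C_{\bz}$ itself, the only term that contributes is the one with index $\bz$ and the identity permutation.
  Indeed, for every other term at most $K-2$ of the $m_j$ equal 1, and then \eqref{eq:gadget} is zero.
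  So $\sigma_{F'}(C_{\bz})=s(\bz)-s(\bz)=0$, and the same holds for the images of $C_{\bz}$ under $\Gamma$.

  It remains to check that $F'(\bx)\ge0$ for $\bx\notin Z^K$.
  Since $H\le1/v$, we have
  \[
    v(\bx)H(p(\bx))\le\prod_{k:x_k\in N_n}|x_k|\le\frac12.
  \]
  A positive term in the double sum needs $x_{\pi(k)}<0$ and $x_{\pi(j)}=z'_j$ for all $j\ne k$.
  Given $\pi(k)$, the other coordinates of $\bx$ determine $\bz$, $\pi$, and $k$.
  So there are at most $K$ positive terms.
  For each of them all $|x_j|$ are at most 1 and some $x_j$ is a code of $\bz$,
  so that $v(\bx)s(\bz)\le1/(2K)$ by \eqref{eq:small}.
  Hence $vH'\le1$, which proves the claim.
\end{proof}

\subsection*{Increasing merging functions}

One might hope that Theorem~\ref{thm:borel} is an artefact of allowing irregular functions.
The next theorem shows that the phenomenon survives for increasing symmetric functions,
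the setting of Theorem~3.2 of \citet{VW21}.

\begin{theorem}\label{thm:inc}
  \begin{enumerate}[(i)]
  \item An ie-merging function $F$ that is admissible among increasing functions
    is upper semicontinuous and satisfies $1\le F(\be)\le e_1\cdots e_K$ on $[1,\infty)^K$.
  \item Let $\delta,\lambda>0$, and let $g$ be an upper semicontinuous increasing function on $[1+\delta,\infty)^K$ with
    \[
      1+\lambda\sum_{k=1}^K(e_k-1)\le g(\be)\le e_1\cdots e_K.
    \]
    Then $g$ is the restriction of an ie-merging function that is admissible among increasing functions.
    This function can be chosen symmetric if $g$ is symmetric.
  \end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:inc}.
The parameters $\delta$ and $\lambda$ disappear when we pass to the closure.

\begin{corollary}\label{cor:closure}
  A function $g$ on $(1,\infty)^K$ is a locally uniform limit of ie-merging functions
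  that are admissible among increasing functions
  if and only if $g$ is increasing and upper semicontinuous and $1\le g(\be)\le e_1\cdots e_K$.
  The same is true if all the functions are required to be symmetric.
\end{corollary}

\begin{proof}
  The properties in Theorem~\ref{thm:inc}(i) are preserved by locally uniform limits.
  Conversely, the arithmetic mean $M_K$ is at most the product on $[1,\infty)^K$.
  So Theorem~\ref{thm:inc}(ii) applies to $(1-1/n)g+M_K/n$ with $\delta:=1/n$ and $\lambda:=1/(nK)$.
\end{proof}

\begin{remark}
  Call $F$ \emph{exact} if $\E[F(\bE)]=1$ for all independent e-variables with mean 1.
  Exactness is the sufficient condition for admissibility in \citet[Proposition~4.1]{VW21}.
  It is not necessary, even for increasing symmetric functions.
  For $K=2$, Theorem~\ref{thm:inc}(ii) applies to $g:=\max(e_1,e_2)$.
  If $F$ is exact, then \eqref{eq:slack} with $a_1=a_2=-1$ shows that
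  $(F-1)/(x_1x_2)$ has the form $f_1(x_1)+f_2(x_2)$ for $x_1,x_2>0$.
  For the maximum this ratio is $1/\min(x_1,x_2)$, which does not have this form on $[\delta,\infty)^2$.
\end{remark}

\section{Independence and co-validity compared}
\label{sec:gap}

Independent e-variables are co-valid, and for co-valid e-variables leave-one-out betting is all that is needed.
Let $c_K$ be the infimum of the constants $c$ such that
every ie-merging function is dominated by $c$ times a leave-one-out betting function.

\begin{theorem}\label{thm:gap}
  There is an absolute constant $A$ such that, for all $K\ge2$,
  \[
    \frac{2^K}{K+1}\le c_K\le A\frac{2^K}{K}.
  \]
  Moreover, for every $c<2^K/(K+1)$ there are an ie-merging function $F$
  and co-valid e-variables with $\E[F(\bE)]>c$.
\end{theorem}

The upper bound is proved in Appendix~\ref{app:upper}.

\begin{proof}[Proof of the lower bound]
  Fix an integer $q>\binom{2^K}{K+2}$.
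  There is a function $\chi:\{0,1\}^K\to\Z_q$ that agrees with each affine function
  $\bs\mapsto\alpha_0+\sum_k\alpha_ks_k$ over $\Z_q$ at no more than $K+1$ points.
  Indeed, a uniformly random $\chi$ fails with probability at most $q^{K+1}\binom{2^K}{K+2}q^{-(K+2)}<1$.

  Take $\epsilon\in(0,1)$.
  Choose $q$ points in $[-1,-1+\epsilon)$ and $q$ points in $(1/\epsilon,\infty)$,
  and label each of the two sets by the elements of $\Z_q$.
  Say that $\bx$ \emph{wins} if all its coordinates are labelled
  and the sum of the labels is $\chi(\bs)$, where $s_k:=1_{\{x_k>0\}}$.
  Let $F:=v/(K+1)$ at the winning points and $F:=0$ elsewhere.

  Given a proper box, assign arbitrary labels to the unlabelled points of its sides.
  The sum of the labels of a vertex is an affine function of $\bs$, so at most $K+1$ vertices win.
  Hence $\int F\d\mu_C\le\omega_C\le1$.
  On the other boxes $F=0$.
  By Lemma~\ref{lem:box}, $F$ is an ie-merging function.

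  Let $\nu$ be the distribution on the winning points with masses proportional to $1/v$.
  If we fix labelled values of all coordinates but the $k$th,
  exactly one negative and one positive value of $x_k$ win.
  Their masses are proportional to $1/|x_k|$, so the conditional mean of $x_k$ is 0.
  Thus $\nu$ is co-valid, and $\int B\d\nu=1$ for every leave-one-out betting function $B$.
  Each $\bs$ has $q^{K-1}$ winning points,
  so the sum of $1/v$ over all winning points is at most $q^{K-1}((1-\epsilon)^{-1}+\epsilon)^K$.
  Therefore
  \[
    \int F\d\nu\ge\frac{2^K}{K+1}\Bigl(\frac1{1-\epsilon}+\epsilon\Bigr)^{-K},
  \]
  and it remains to let $\epsilon\to0$.
\end{proof}

\begin{remark}
  The lower bound also holds with exact functions in place of betting functions.
  Let $U$ be the space of functions on the $2q$ labelled points
  that have equal sums over the negative and the positive points.
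  It is spanned by the indicators of sides.
  The indicator of the winning set belongs to $U$ in each variable separately,
  so it belongs to $U^{\otimes K}$.
  Hence $\nu$ is a linear combination of the measures $\mu_C$ with coefficients summing to 1,
  and $\int B\d\nu=1$ for every exact $B$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

The characterization of admissible merging by weighted averages
extends to all assumptions of conditional validity, with bets in place of weights.
Independence is different:
admissibility adds nothing to validity up to null sets,
and for increasing functions it adds only upper semicontinuity and the bound $F\ge1$
to the closure on $(1,\infty)^K$.
A choice among ie-merging functions therefore has to rest on other criteria,
such as power against a given alternative.

Three questions remain open.
We do not know whether the bets in Theorem~\ref{thm:cond}(i) can always be chosen Borel.
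For increasing ie-merging functions we have found the closure of the admissible class only on $(1,\infty)^K$.
Finally, Theorem~\ref{thm:gap} gives the order of $c_K$ but not its value,
and the functions in its lower bound are not increasing.

\appendix
\numberwithin{equation}{section}

\section{Comparisons with existing literature}
\label{app:lit}

\subsection{Complete classes of e-variables}

Theorem~\ref{thm:cond}(i) is a duality result, like those of \citet{Wang25} and \citet{Clerico25}.
\citet{LRR25} describe the e-variables for any hypothesis generated by constraints
through the weak closure of a cone,
and they remove the closure when there are finitely many constraints and in some other cases.
Conditional validity is in general an infinite family of constraints.
For sequential e-variables the result is due to \citet{VW24}, whose bets are Borel,
and \citet{Clerico26} treats more general sequential constraints.
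Theorem~\ref{thm:cond} does not need an ordering of the e-variables.
This is what allows it to cover co-validity,
under which \citet{Ming26} prove a maximal inequality for elementary symmetric polynomials.

For independent e-values, \citet{VW24} construct martingales that read the inputs in an adaptive order,
and show by an example that these do not give all admissible ie-merging functions.
That example is the closest precursor of Sections~\ref{sec:ind} and~\ref{sec:gap} known to us.

\subsection{Bell inequalities}

Formula \eqref{eq:slack} has a counterpart in the foundations of physics.
Regard the sign of $x_k$ as the question put to the $k$th of $K$ players, and $|x_k|$ as the answer.
A proper box is then a deterministic local strategy, and $\sigma_F\ge0$ is a Bell inequality.
Co-valid distributions with conditional means 1, reweighted by $v$, correspond to no-signalling strategies.
The example in Section~\ref{sec:gap} is adapted from that literature.
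For $K=q=2$ it is the inequality of \citet{CHSH69} with the strategy of \citet{PR94},
and versions of this strategy with more players or answers appear in \citet{Barrett05}.

\section{Domination structure of increasing ie-merging functions}
\label{app:inc}

This appendix proves Theorem~\ref{thm:inc}.
Let $\Gamma$ be either the trivial group or the group of all permutations of $[K]$.
The following lemma adapts Propositions~E.1 and~E.5 of \citet{VW21} to independence.

\begin{lemma}\label{lem:exists}
  Every ie-merging function that is admissible among increasing functions is upper semicontinuous.
  Every increasing $\Gamma$-invariant ie-merging function is dominated by a $\Gamma$-invariant one
  that is admissible among increasing functions.
\end{lemma}

\begin{proof}
  Let $F$ be an increasing ie-merging function.
  The function $F^*(\be):=\lim_{\epsilon\downarrow0}F(e_1+\epsilon,\dots,e_K+\epsilon)$
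  is increasing and upper semicontinuous, and $F^*\ge F$.
  Given independent e-variables $E_k$, apply $F$ to the independent e-variables $(E_k+\epsilon)1_{A_k}$,
  with $A_k$ as in the proof of Theorem~\ref{thm:cond}(iii).
  This gives $\E[F^*(\bE)]\le(1+\epsilon)^K$.
  So $F^*$ is an ie-merging function, which proves the first statement.

  Let $\by_1,\by_2,\dots$ list the rational points, each infinitely often, and set $F_0:=F$.
  Among the increasing $\Gamma$-invariant ie-merging functions dominating $F_{n-1}$,
  choose $F_n$ whose value at $\by_n$ is within $1/n$ of the supremum.
  By \eqref{eq:bound} and monotone convergence, $F_\infty:=\lim_nF_n$ is an ie-merging function.
  Let $G\ge F_\infty^*$ be an increasing ie-merging function, and let $\bar G$ be its average over $\Gamma$.
  By construction $\bar G\le F_\infty$ at all rational points.
  Monotonicity then gives $\bar G\le F_\infty^*$ everywhere.
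  Every function in the average is at least $F_\infty^*$, so $G=F_\infty^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inc}(i)]
  In view of Lemma~\ref{lem:exists} and \eqref{eq:bound}, only the lower bound needs proof.
  Let $G$ be the maximum of $F$ and the indicator of $\{\bx:\min_kx_k\ge0\}$.
  On any box, $G$ can differ from $F$ only at the largest vertex.
  If it does, then $G\le1$ on the whole box.
  So $G$ is an increasing ie-merging function by Lemma~\ref{lem:box}, and $F=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inc}(ii)]
  After moving the origin, $g$ is defined on $T:=[\delta,\infty)^K$.
  Let $\Gamma$ be the full permutation group if $g$ is symmetric, and trivial otherwise.
  We will construct an increasing $\Gamma$-invariant ie-merging function $F$
  that equals $g$ on $T$ and is tight at all rational points of $T$.
  This suffices.
  Let $G\ge F$ be given by Lemma~\ref{lem:exists}.
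  By Lemma~\ref{lem:box}(ii), $G=g$ at the rational points of $T$.
  For any $\bx\in T$, monotonicity and upper semicontinuity give
  $g(\bx)\le G(\bx)\le\inf_{\bz}g(\bz)=g(\bx)$,
  where $\bz\ge\bx$ ranges over rational points.

  \emph{Construction.}
  We may assume $\lambda\le1/K$, so that $\ell(\bx):=1+\lambda\sum_kx_k$ is nonnegative.
  On $T$ the function $\gamma:=(g-\ell)/v$ is upper semicontinuous and $\Gamma$-invariant,
  with values in $[0,L]$, where $L:=(1+1/\delta)^K$.
  Fix $\rho\in(0,1)$ so small that
  \begin{equation}\label{eq:rho}
    K\lambda\rho+L\rho^K\le1
    \quad\text{and}\quad
    \frac{1+\lambda\delta}{1+\delta}+\rho\Bigl(1+\frac1\delta\Bigr)\le1.
  \end{equation}

  Let $\bz^1,\bz^2,\dots$ list the rational points of $T$, each infinitely often.
  Define
  \[
    s_i:=(L-\gamma(\bz^i)-1/i)^+,
    \qquad
    u_{i,k}(x):=x^+-z^i_k1_{\{x\ge z^i_k\}}.
  \]
  The function $u_{i,k}$ is nonnegative and vanishes for $x\le0$ and for $x=z^i_k$,
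  and $x-u_{i,k}(x)$ is increasing.
  For positive $x$ outside any neighbourhood of $z^i_k$, the ratio $u_{i,k}(x)/x$ is bounded away from 0.
  Since $\gamma$ is upper semicontinuous and at most $L$, we can choose $\Lambda_i\ge L$ such that
  \begin{equation}\label{eq:penalty}
    s_i-\Lambda_i\sum_{k=1}^K\frac{u_{i,k}(b_k)}{b_k}\le L-\gamma(\bb)
    \quad\text{for all }\bb\in T.
  \end{equation}

  Identify the pair $(i,k)$ with the integer $n=(i-1)K+k$, and write $\Lambda(n):=\Lambda_i$.
  Set $t_0:=\min(\rho,\lambda/(2\cdot K!))$ and $t_n:=2^{-n}t_{n-1}/\Lambda(n)$.
  Then
  \begin{equation}\label{eq:t}
    \sum_{n>m}\Lambda(n)t_n\le2^{-m}t_m\quad\text{for all }m\ge0.
  \end{equation}
  The functions $M_n(x):=(\min(x^-,t_n)-t_{n+1})^+$, $n\ge1$, are decreasing and 1-Lipschitz,
  with $0\le M_n\le t_n$ and $\sum_nM_n(x)\le x^-$.
  Expanding $\prod_j\sum_nM_n(x_j)$ gives
  \begin{equation}\label{eq:sumM}
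    \sum_{i\ge1}\sum_{\pi\in\Gamma}\prod_jM_{i,j}(x_{\pi(j)})\le\prod_jx_j^-.
  \end{equation}
  Now put
  \begin{align*}
    P_i(\bx)&:=s_i\prod_jM_{i,j}(x_j)-\Lambda_i\sum_ku_{i,k}(x_k)\prod_{j\ne k}M_{i,j}(x_j),\\
    W(\bx)&:=\ell(\bx)-L\prod_jx_j^-+\sum_{i\ge1}\sum_{\pi\in\Gamma}P_i(\pi\bx).
  \end{align*}
  The series converges absolutely by \eqref{eq:t} and $K\ge2$.
  We have $W\le\ell$ by \eqref{eq:sumM}, and $W=\ell$ on $T$.
  Define
  \[
    F:=
    \begin{cases}
      g&\text{on }T,\\
      W&\text{on }[-\rho,\infty)^K\setminus T,\\
      0&\text{elsewhere}.
    \end{cases}
  \]
  This function is Borel and $\Gamma$-invariant.

  \emph{Monotonicity.}
  Consider $P_i$ as a function of $x_k$.
  Its first term decreases at rate at most $Lt_{i,1}$.
  The term containing $u_{i,k}$ decreases at rate at most $\Lambda_it_{i,1}$,
  and the other terms are increasing.
  By \eqref{eq:t} the whole series in $W$ decreases at rate at most $2\cdot K!\,t_0\le\lambda$ in each variable.
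  This is offset by $\ell$, and $-L\prod_jx_j^-$ is increasing.
  So $W$ is increasing.
  By \eqref{eq:rho}, $W(-\rho,\dots,-\rho)\ge0$.
  Since also $W\le g$ on $T$, the function $F$ is nonnegative and increasing.

  \emph{Validity.}
  We use Lemma~\ref{lem:box}(i).
  If a box does not meet $T$, then $F\le\ell$ on it, and the mean of $\ell$ is 1.
  So let $C=\prod_k\{a_k,b_k\}$ with $\bb\in T$, and put $J:=\{k:a_k<-\rho\}$.
  The mass $w_k:=|a_k|/(|a_k|+b_k)$ of $b_k$ is at most $1/(1+b_k)$,
  and it is at most $\rho/b_k$ for $k\notin J$.

  If $J=[K]$, then $\int F\d\mu_C=g(\bb)\prod_kw_k\le1$.
  Suppose $J$ is neither empty nor $[K]$.
  On $C$ we have $F\le\ell+g(\bb)1_{\{\bb\}}$, and $F$ vanishes unless $x_k=b_k$ for all $k\in J$.
  Hence, by \eqref{eq:rho},
  \begin{align*}
    \int F\d\mu_C
    &\le\Bigl(1+\lambda\sum_{k\in J}b_k\Bigr)\prod_{k\in J}w_k+\prod_{k=1}^Kw_k(1+b_k)\\
    &\le\frac{1+\lambda\delta}{1+\delta}+\rho\Bigl(1+\frac1\delta\Bigr)\le1.
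  \end{align*}

  Finally, let $J=\emptyset$.
  Write $\phi_n(a):=M_n(a)/|a|\in[0,1]$.
  By \eqref{eq:slack},
  \begin{equation}\label{eq:slackF}
    \sigma_F(C)=L-\gamma(\bb)-\sum_{i\ge1}\sum_{\pi\in\Gamma}Q_i(\pi\ba,\pi\bb),
  \end{equation}
  where
  \[
    Q_i(\ba,\bb):=s_i\prod_j\phi_{i,j}(a_j)
    -\Lambda_i\sum_k\frac{u_{i,k}(b_k)}{b_k}\prod_{j\ne k}\phi_{i,j}(a_j).
  \]
  Since $\phi_n\le1$, \eqref{eq:penalty} gives
  $Q_i(\pi\ba,\pi\bb)\le(L-\gamma(\bb))\prod_j\phi_{i,j}(a_{\pi(j)})$.
  These products sum to at most 1 by \eqref{eq:sumM}.
  So $\sigma_F(C)\ge0$.

  \emph{Tightness.}
  Apply \eqref{eq:slackF} to the box $C_i$ with $b_k:=z^i_k$ and $a_k:=-t_{i,k}$.
  For $m\ge1$ we have $\phi_m(-t_m)\ge1-2^{-m}$.
  Also $\phi_n(-t_m)=0$ for $n<m$ and $\phi_n(-t_m)\le t_n/t_m$ for $n>m$.
  So \eqref{eq:t} gives
  \begin{equation}\label{eq:cross}
    \sum_{n\ne m}\Lambda(n)\phi_n(-t_m)\le2^{-m}.
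  \end{equation}
  The term with index $i$ and the identity permutation has no negative part, as $u_{i,k}(z^i_k)=0$.
  It is therefore at least $s_i(1-K2^{-i})$.

  Consider any other term, with index $i'$ and permutation $\pi$, and fix $k$.
  There is $j\ne k$ with $(i',j)\ne(i,\pi(j))$,
  because a permutation other than the identity moves at least two indices.
  So the $k$th summand of the negative part is at most $\Lambda(n)\phi_n(-t_m)$,
  where $n=(i',j)$ differs from $m=(i,\pi(j))\ge i$.
  By \eqref{eq:cross}, all these summands together contribute at most $K!\,K^22^{-i}$.
  Hence
  \[
    \sigma_F(C_i)\le1/i+(LK+K!\,K^2)2^{-i}.
  \]
  Each rational point $\bz\in T$ equals $\bz^i$ for infinitely many $i$.
  For these $i$ the ratio in Lemma~\ref{lem:box}(ii) is $v(\bz)\sigma_F(C_i)$, which tends to 0.
  So $F$ is tight at $\bz$.
\end{proof}

\section{The upper bound in Theorem~\ref{thm:gap}}
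\label{app:upper}

Write $f\preceq c$ if $f\le c+\sum_kh_k(\bx_{-k})x_k$ for some finite nonnegative functions $h_k$,
where $\bx_{-k}$ is $\bx$ without its $k$th coordinate.
Such relations can be added and multiplied by positive constants.
Telescoping shows that $\prod_k(1+\alpha e_k)\preceq(1+\alpha)^K$ for $\alpha\ge0$.
In particular, $Y:=\prod_k(1+e_k)$ satisfies $Y\preceq2^K$.
Given an ie-merging function $F$, we must show that $F\preceq A2^K/K$.

Let $n(\bx)$ be the number of positive coordinates of $\bx$,
and let $\tau(\bx):=\sum_{k:x_k>0}1/e_k$.
Since $1+t\ge2^t$ for $t\in[0,1]$, \eqref{eq:bound} gives
\begin{equation}\label{eq:tau}
  F\le\Pi\le2^{-\tau}Y.
\end{equation}
Two parts of the space are negligible:
\begin{align*}
  F1_{\{n<K/4\}}&\le3^{K/4}\prod_k(1+e_k/3)\preceq(3^{1/4}\cdot4/3)^K\le1.76^K,\\
  F1_{\{\tau\ge\lfloor K/16\rfloor\}}&\le2^{1-K/16}Y\preceq2^{1+15K/16}.
\end{align*}
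The rest is covered by the sets $R_j:=\{n\ge K/4,\ j-1\le\tau<j\}$ for integers $1\le j\le K/16$.

Fix such a $j$.
The function $F_j:=F1_{R_j}$ is an ie-merging function.
Put $r:=\lfloor K/(16j)\rfloor\ge1$ and
\[
  h_k(\bx_{-k}):=\sup_{b\ge r}\frac{F_j(\bx^{k\to b})}{b},
\]
where $\bx^{k\to b}$ is $\bx$ with its $k$th coordinate replaced by $b$.
The supremum is finite by \eqref{eq:bound}.
At a point of $R_j$, at most $K/8$ of the positive coordinates have $1/e_k>8j/K$.
So at least $K/8$ coordinates have $e_k\ge K/(8j)\ge2r$, and hence $x_k\ge r$.
It follows that, for all $\bx$,
\begin{equation}\label{eq:gain}
  \sum_{k:x_k>0}h_k(\bx_{-k})x_k\ge\frac K8F_j(\bx).
\end{equation}

Next we bound the losses on the negative coordinates.
Since $K/r\le32j$, we can split $\{k:x_k<0\}$ into at most $32j$ groups of size at most $r$.
Take one group $J$ and numbers $b_k\ge r$ for $k\in J$.
Consider the product distribution whose $k$th factor is the distribution of the side $\{x_k,b_k\}$ for $k\in J$,
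and is $\xi_{x_k}$ for $k\notin J$.
It gives $\bx$ the mass
\[
  m:=\frac1{\Pi(\bx)}\prod_{k\in J}\Bigl(1+\frac{|x_k|}{b_k}\Bigr)^{-1}\ge\frac1{3\Pi(\bx)},
\]
and it gives $\bx^{k\to b_k}$ the mass $m|x_k|/b_k$ for $k\in J$.
The mean of $F_j$ is at most 1.
Taking suprema over the $b_k$, we obtain $\sum_{k\in J}h_k(\bx_{-k})|x_k|\le3\Pi(\bx)$.

Changing one coordinate increases $\tau$ by at most 1.
So all $h_k(\bx_{-k})$ vanish unless $\tau(\bx)\ge j-2$.
Summing over the groups and using \eqref{eq:tau} gives
\[
  \sum_{k:x_k<0}h_k(\bx_{-k})|x_k|\le96j\,2^{2-j}Y(\bx).
\]
Together with \eqref{eq:gain}, this shows that
$\frac K8F_j\le\sum_kh_k(\bx_{-k})x_k+384j2^{-j}Y$.
Thus $F_j\preceq3072j2^{-j}\cdot2^K/K$.
Since $\sum_{j\ge1}j2^{-j}=2$, we conclude that
\[
  F\preceq6144\,\frac{2^K}{K}+1.76^K+2^{1+15K/16},
\]
and the right-hand side is at most $A2^K/K$ for an absolute constant $A$.
\qed

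\end{document}
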